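\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Index}{{\mathrm{Index}}\,}
\newcommand{\id}{{\mathrm{id}}}

\title[Rohlin inclusions without the basic construction]{Permanence for inclusions of $C^*$-algebras with the Rohlin property, without the basic construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the permanence theorem of Osaka, Kodaka and Teruya.
For an inclusion $A \supset P$ of unital $C^*$-algebras with the Rohlin property,
it says that each of the following passes from $A$ to $P$:
\begin{itemize}
\item local approximation by a flexible class of building blocks, and so being an AF, AI or AT algebra;
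\item stable rank one;
\item real rank zero.
\end{itemize}
The basic construction, the Jones projection and the dual conditional expectation
are replaced by one application of the Pimsner--Popa inequality.
\end{abstract}

\maketitle

\section{Introduction}

M.~Izumi \cite{Izumi} formulated the Rohlin property for actions of finite groups in terms of central sequences.
H.~Osaka and N.~C.~Phillips \cite{OP} found many classes of $C^*$-algebras which are stable under
crossed products by such actions.

In \cite{OKT}, H.~Osaka, K.~Kodaka and T.~Teruya carried the Rohlin property over to a conditional expectation
$E \colon A \to P$ with a finite Watatani index.
Their permanence theorem \cite[Theorems 5.3, 5.7, 5.9, 5.10 and Corollary 5.8]{OKT} states that $P$ then inherits from $A$:
\begin{itemize}
\item being a unital local $\mathcal{C}$-algebra for a flexible class $\mathcal{C}$, and hence being an AF, AI, AT or AD algebra,
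or a direct limit of one dimensional noncommutative CW complexes;
\item stable rank one;
\item real rank zero.
\end{itemize}
Everything depends on the fact that, for a Rohlin projection $e$, the map
$$
\beta \colon A \to P^\infty, \qquad \beta(a) = (\Index E)E^\infty(ae),
$$
is a homomorphism which fixes $P$.
Osaka and Teruya isolated this fact in \cite[Lemma 2.5]{OT1}.
S.~Barlak and G.~Szab\'o \cite{BS} called an inclusion with such a homomorphism \emph{sequentially split}, and
showed that most approximation properties descend along it.

In \cite[Proposition 2.6 and Lemma 5.1]{OKT}, the multiplicativity of $\beta$ is reached as follows.
One forms the $C^*$-basic construction, with its Jones projection $e_P$ and its dual conditional expectation $\hat{E}$.
The faithfulness of $\hat{E}^\infty$ gives the Jones relation $ee_Pe = (\Index E)^{-1}e$.
A second computation with $\hat{E}^\infty$ then gives $ae = \beta(a)e$.
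The same route is taken in \cite{OT1}, in the nonunital version \cite[Lemmas 2.4 and 2.6]{OT2},
and in the weak tracial version of H.~H.~Lee and Osaka \cite[Section 3]{LO}.

We show that none of these objects is needed.
By the Pimsner--Popa inequality, the map $(\Index E)E^\infty - \id$ is positive, and it sends $e$ to $1-e$.
For $0 \le a \le 1$ it therefore turns $0 \le ae \le e$ into
$$
0 \le \beta(a) - ae \le 1-e ,
$$
and $ae = \beta(a)e$ follows at once.
We prove the Pimsner--Popa inequality as well, by completing a square.
The argument requires neither simplicity nor a scalar index.
It also makes no use of the injectivity condition in the definition of the Rohlin property.

What is new here is this derivation. The map $\beta$ and the identity $ae = \beta(a)e$ come from \cite{OKT}.
The inequality is due to M.~Pimsner and S.~Popa \cite{PP}, and to Y.~Watatani \cite{Watatani} for $C^*$-algebras;
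see \cite{FK} for its formulation as the positivity of a map.
That a projection whose expectation is the inverse of the index behaves like a Jones projection also goes back to \cite{PP}.
The closest use of the inequality that we know is in \cite[Proposition 3.1]{LO}.
There it shows that $e$ lies under $(\Index E)E^\infty(e)$ when the latter is a projection, as a step towards the Jones relation.
The passage from $\beta$ to the permanence theorem is the standard one of \cite{OKT} and \cite{BS}, and we write it out for completeness.
The duality with approximate representability \cite[Proposition 3.4]{OKT} is a separate result, which we neither use nor reprove.

Section \ref{sec:prelim} fixes notation and contains the Pimsner--Popa inequality.
In Section \ref{sec:beta} we prove that $\beta$ is a homomorphism.
In Section \ref{sec:perm} we deduce the permanence theorem.

\section{Preliminaries}\label{sec:prelim}

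In an inclusion $A \supset P$ the two $C^*$-algebras have a common unit.
Homomorphisms preserve adjoints.

\subsection{The Watatani index}

\begin{dfn}[\cite{Watatani}]
A conditional expectation $E$ from $A$ onto $P$ has a \emph{finite index} if it admits a \emph{quasi-basis},
that is, finitely many pairs $(u_i, v_i)$ in $A \times A$ with
$x = \sum_i u_iE(v_ix) = \sum_i E(xu_i)v_i$ for all $x \in A$.
In this case $\Index E = \sum_i u_iv_i$.
\end{dfn}

The element $\Index E$ lies in the center of $A$ and is the same for all quasi-bases, and
one may take $v_i = u_i^*$ \cite[Proposition 1.2.8 and Lemma 2.1.6]{Watatani}.
We always make this choice. Then $\Index E = \sum_i u_iu_i^*$ is positive.
It is invertible, since the row $(u_i)$ has the column $(E(u_i^*))$ as a right inverse.

\begin{lem}[Pimsner--Popa inequality]\label{lem:PP}
If $E$ has a finite index, then $a \le (\Index E)E(a)$ for every positive $a \in A$.
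\end{lem}

\begin{proof}
Put $\lambda = \Index E$, write $a = x^*x$, and let $c_i = E(u_i^*x)$.
Then $\sum_i u_ic_i = x$, and so $\sum_i c_i^*c_i = \sum_i E(x^*u_ic_i) = E(a)$.
Since $\lambda$ is central,
$$
0 \le \sum_i (\lambda c_i - u_i^*x)^*(\lambda c_i - u_i^*x) = \lambda^2E(a) - 2\lambda a + \lambda a
= \lambda\bigl(\lambda E(a) - a\bigr).
$$
Now multiply by the positive central element $\lambda^{-1}$.
\end{proof}

\subsection{Sequence algebras}

Let $A^\infty = l^\infty(\N, A)/c_0(A)$. The class of $(a_k)$ has norm $\limsup_k \Vert a_k \Vert$.
We regard $A$ (as constant sequences) and $P^\infty$ as subalgebras of $A^\infty$, and write $A_\infty = A^\infty \cap A'$.

A bounded linear map $F \colon A \to A$, applied term by term, gives a map $F^\infty$ on $A^\infty$.
If $F$ is positive then so is $F^\infty$, because positive elements of $A^\infty$ are represented by positive sequences.
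If $F$ is a $P$-bimodule map into $P$, then $F^\infty$ is a $P^\infty$-bimodule map into $P^\infty$.

\section{The homomorphism given by a Rohlin projection}\label{sec:beta}

\begin{dfn}[{\cite[Definition 3.1]{OKT}}]
Let $E \colon A \to P$ be a conditional expectation with a finite index.
A projection $e \in A_\infty$ is a \emph{Rohlin projection} if $E^\infty(e) = (\Index E)^{-1}$ and
$a \mapsto ae$ is injective on $A$.
When there is one, we say that $E$, or the inclusion $A \supset P$, has the \emph{Rohlin property}.
\end{dfn}

The next proposition is the main step. It involves no index theory.

\begin{prp}\label{prp:key}
Let $F \colon A \to P$ be a linear $P$-bimodule map such that $F(a) \ge a$ for all positive $a \in A$.
Let $e \in A_\infty$ be a projection with $F^\infty(e) = 1$.
Then $\beta(a) = F^\infty(ae)$ defines a unital homomorphism $\beta \colon A \to P^\infty$, and $\beta(x) = x$ for $x \in P$.
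\end{prp}

\begin{proof}
The map $F$ is positive, hence bounded, so $F^\infty$ is defined.
Let $b \in A$ with $0 \le b \le 1$. Since $e$ commutes with $b$, we have $0 \le be \le e$.
Applying the positive map $F^\infty - \id$ gives
\begin{equation}\label{eq:order}
0 \le \beta(b) - be \le 1 - e .
\end{equation}
A positive element below $1-e$ is annihilated by $e$. Hence $e\beta(b) = be$, and by linearity this holds for all $b \in A$.
As $\beta(b) \in P^\infty$, we obtain for all $a, b \in A$
$$
\beta(ab) = F^\infty(abe) = F^\infty\bigl(ae\beta(b)\bigr) = F^\infty(ae)\beta(b) = \beta(a)\beta(b).
$$
By (\ref{eq:order}) the map $\beta$ is positive, so it preserves adjoints.
Finally, $\beta(x) = xF^\infty(e) = x$ for $x \in P$, and in particular $\beta(1) = 1$.
\end{proof}

\begin{cor}\label{cor:beta}
If $A \supset P$ has the Rohlin property, then there is a unital homomorphism $\beta \colon A \to P^\infty$ with
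$\beta(x) = x$ for $x \in P$.
\end{cor}

\begin{proof}
Let $e$ be a Rohlin projection and $\lambda = \Index E$.
We have $\lambda^{-1} = E^\infty(e) \in A \cap P^\infty = P$, so $\lambda \in P$.
Since $\lambda$ is central, $F = \lambda E$ is a $P$-bimodule map into $P$, and $F^\infty(e) = 1$.
By Lemma \ref{lem:PP}, Proposition \ref{prp:key} applies.
\end{proof}

\begin{rmk}
Let $\alpha$ be an action of a finite group $G$ on $A$ with Rohlin projections $\{e_g\}_{g \in G}$ in the sense of \cite{Izumi}.
Proposition \ref{prp:key} applies to $P = A^\alpha$, $F = \sum_g \alpha_g$ and $e = e_1$, and gives the familiar map
$\beta(a) = \sum_g \alpha_g(a)e_g$.
Here $\beta(b) - be$ is the sum of the terms with $g \neq 1$.
Thus (\ref{eq:order}) takes the place of the orthogonality of the Rohlin tower when there is no group.
\end{rmk}

\section{Permanence properties}\label{sec:perm}

Throughout this section $\beta$ is the homomorphism of Corollary \ref{cor:beta}.
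Since it is contractive and fixes $P$, we have
\begin{equation}\label{eq:dist}
\limsup_{k \to \infty} \Vert x - a_k \Vert = \Vert \beta(x - a) \Vert \le \Vert x - a \Vert
\end{equation}
whenever $x \in P$, $a \in A$, and $(a_k)$ is a sequence in $P$ representing $\beta(a)$.

Recall that a $C^*$-algebra $Q$ is \emph{semiprojective} \cite[Definition 14.1.3]{Loring} if, for ideals
$I_1 \subset I_2 \subset \cdots$ of any $C^*$-algebra $D$, every homomorphism
$Q \to D/\overline{\bigcup_n I_n}$ lifts to some $D/I_n$.
The following terminology is from \cite[Section 1]{OP}.

\begin{dfn}
Let $\mathcal{C}$ be a class of separable unital $C^*$-algebras.
Its \emph{finite saturation} $\widetilde{\mathcal{C}}$ is its closure under isomorphism, finite direct sums, matrix algebras,
and corners by nonzero projections.
\begin{enumerate}
\item $\mathcal{C}$ is \emph{flexible} if two conditions hold for each $B \in \mathcal{C}$.
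All nonzero corners $pM_n(B)p$ are semiprojective and finitely generated, and each ideal of $B$ is the closure of an increasing
union of ideals $I_n$ with $B/I_n \in \widetilde{\mathcal{C}}$.
\item A separable unital $C^*$-algebra $A$ is a \emph{unital local $\mathcal{C}$-algebra} if, given $\varepsilon > 0$ and a finite set $S \subset A$,
some unital homomorphism $\rho \colon Q \to A$ with $Q \in \widetilde{\mathcal{C}}$ satisfies
$\mathrm{dist}(x, \rho(Q)) < \varepsilon$ for all $x \in S$.
\end{enumerate}
\end{dfn}

As in \cite{OKT}, we use two general facts about a flexible class $\mathcal{C}$. Neither concerns inclusions.
\begin{itemize}
\item[(a)] Every algebra in $\widetilde{\mathcal{C}}$ is semiprojective \cite[Lemma 1.3]{OP}.
\item[(b)] The unital local $\mathcal{C}$-algebras are exactly the direct limits of sequences in $\widetilde{\mathcal{C}}$
with unital connecting maps \cite[Proposition 1.7]{OP}.
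\end{itemize}

\begin{thm}\label{thm:local}
Suppose that $A \supset P$ has the Rohlin property and that $\mathcal{C}$ is flexible.
If $A$ is a unital local $\mathcal{C}$-algebra, then so is $P$.
\end{thm}

\begin{proof}
The algebra $P$ is separable because $A$ is.
Given a finite set $S \subset P$ and $\varepsilon > 0$, choose $Q \in \widetilde{\mathcal{C}}$, a unital homomorphism
$\rho \colon Q \to A$, and $q_x \in Q$ with $\Vert x - \rho(q_x) \Vert < \varepsilon$ for $x \in S$.

Apply (a) to $\beta \circ \rho \colon Q \to P^\infty$, with $D = l^\infty(\N, P)$ and $I_n$ the ideal of sequences which vanish after the $n$-th term.
We get homomorphisms $\varphi_k \colon Q \to P$, for all large $k$, such that $(\varphi_k(q))$ represents $\beta(\rho(q))$ for each $q \in Q$.
The projections $\varphi_k(1)$ converge to $1$, so they are eventually equal to $1$.
By (\ref{eq:dist}), for large $k$ we also have $\Vert x - \varphi_k(q_x) \Vert < \varepsilon$ for all $x \in S$.
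\end{proof}

\begin{cor}
Suppose that $A \supset P$ has the Rohlin property and that $A$ is separable.
If $A$ belongs to one of the following classes, then $P$ belongs to the same class:
\begin{enumerate}
\item unital AF algebras;
\item unital AI algebras;
\item unital AT algebras;
\item unital AD algebras;
\item unital countable direct limits of one dimensional noncommutative CW complexes.
\end{enumerate}
Here (2)--(5) are understood as in \cite[Examples 2.2--2.4 and Definition 2.5]{OP}.
\end{cor}

\begin{proof}
By \cite[Section 2]{OP}, each of these is the class of direct limits in (b) for some flexible $\mathcal{C}$;
for (1) take $\mathcal{C} = \{\C\}$.
So the assertion follows from (b) and Theorem \ref{thm:local}.
\end{proof}

A unital $C^*$-algebra has \emph{stable rank one} \cite{Rieffel} when each element is a limit of invertible elements.
It has \emph{real rank zero} \cite{BP} when each self-adjoint element is a limit of invertible self-adjoint elements.
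Separability is not assumed in the last theorem.

\begin{thm}
Suppose that $A \supset P$ has the Rohlin property.
\begin{enumerate}
\item If $A$ has stable rank one, then so does $P$.
\item If $A$ has real rank zero, then so does $P$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): Given $x \in P$ and $\varepsilon > 0$, take an invertible $a \in A$ with $\Vert x - a \Vert < \varepsilon$.
Let $(a_k)$ and $(b_k)$ be sequences in $P$ representing $\beta(a)$ and $\beta(a^{-1})$.
Then $a_kb_k \to 1$ and $b_ka_k \to 1$.
So for large $k$ the element $a_k$ is invertible in $P$, and $\Vert x - a_k \Vert < \varepsilon$ by (\ref{eq:dist}).

(2): If $x$ is self-adjoint, take $a$ self-adjoint as well.
Then $\beta(a)$ is self-adjoint, so the $a_k$ in the proof of (1) can be chosen self-adjoint.
\end{proof}

\end{document}
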